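# Efficient Inference for Volatility Functionals under Noise: The Sharp Boundary in Roughness and Leverage

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate smooth nonlinear functionals of the spot covariance matrix from high-frequency data with jumps and serially dependent noise. Our estimator satisfies a stable central limit theorem at rate $n^{1/4}$ and attains the efficiency bound. The volatility need not be a semimartingale. It suffices that $H>1/4$ and $2H+3\beta>2$, where $H$ is its regularity and $\beta\ge H$ measures how nearly linear the leverage effect is. Minimax lower bounds show that this region is exact, including its boundary. The critical regularity is therefore $1/4$ without leverage and $2/5$ under arbitrary leverage.

## 1. Introduction

Let $c$ be the spot covariance matrix of an Itô semimartingale observed with noise. We study inference on
$$S(g)_t=\int_0^t g(c_s)\,ds,$$
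where $g$ is $C^3$ near the range of $c$.

Without noise, efficient estimators are due to Jacod and Rosenbaum [15]; see also [12, 20]. Li and Liu [19] allow a long-memory component in $c$. With noise, efficiency was achieved for linear $g$ in [22, 4, 1]. The closest work to ours is by Chen [7, 8], who proves a central limit theorem (CLT) at rate $n^{1/4}$ for general $g$. That theorem needs semimartingale volatility and white noise, and its variance is not efficient. Long memory, colored noise and efficiency are all left open in [7]. The rough-volatility results [9, 10] concern other targets, such as the leverage parameter and the Hurst index.

We address these three questions and determine how far the assumptions on $c$ can be relaxed.

- *Efficiency.* The asymptotic variance equals the local minimax bound, in every dimension (Theorems 1 and 2).
- *Roughness.* The CLT covers semimartingale and long-memory volatility, and rough Volterra models with leverage and $H>1/4$.
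- *Leverage.* For arbitrary adapted volatility the threshold is $H=2/5$. The upper bound uses a product of local statistics with unequal bandwidths. The lower bound uses a stochastic volatility under which the price is nearly a standard Brownian motion on a fine grid.
- *Noise.* The noise may be serially dependent, needs only five moments, and its variance need not be a semimartingale.
- *Sharpness.* Theorem 3 shows that neither inequality in our condition can be weakened.

Several ingredients are borrowed. Second-order expansion around a pilot, and the exponent $1/4$, come from the theory of density functionals [5, 6, 18]. Realized kernels are due to [2], and their flat-top versions for dependent noise to [23]. Our matrix weights are a time-domain form of those in [4]. Spatial localization follows [21, 7].

## 2. Setting

### 2.1. Model

On a filtered space $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ let
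$$X_t=X_0+\int_0^t\mu_s\,ds+\int_0^t\sigma_s\,dW_s+J_t\in\mathbb R^d,\qquad c=\sigma\sigma^{\mathsf T}.$$
The jump part $J$ has activity index $\nu<1$, as in [7].

Let $\mathcal H_s$ be the space of square-integrable variables $\alpha+\int_s^\infty\psi_v\,dW_v$ in which $\alpha$ and the whole function $\psi$ are $\mathcal F_s$-measurable. For exponents $0<H\le\beta\le1/2$ and all $0\le t-s\le1$ we require
$$\mathbb E|\sigma_t-\sigma_s|^q\le L(t-s)^{(qH)\wedge1},\quad q=2,3,\tag{2.1}$$
$$\inf_{\eta\in\mathcal H_s}\mathbb E|c_t-\eta|^2\le L(t-s)^{2\beta}.\tag{2.2}$$
The central condition is
$$H>\tfrac14\quad\text{and}\quad 2H+3\beta>2.\tag{$\star$}$$

Appendix A states the full assumptions and verifies the following cases.

| Volatility | $\beta$ | $(\star)$ holds for |
|---|---|---|
| Itô semimartingale, long memory, or their sum ($H=1/2$) | $1/2$ | all such models |
| No leverage | $1/2$ | $H>1/4$ |
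| Smooth function of a Volterra process driven by $W$ | $2H\wedge\frac12$ | $H>1/4$ |
| Arbitrary adapted process | $H$ | $H>2/5$ |

### 2.2. Observations

We observe $Y_i=X_{i\Delta}+\varepsilon_i$ on a fixed interval, with $\Delta=\Delta_n\to0$. Given $\mathcal F$, the noise is centered and has local long-run covariance matrix $\gamma_t$, which may be singular.

### 2.3. Notations

We write $\Delta_iY=Y_i-Y_{i-1}$, and $|\cdot|$ is the Euclidean or Frobenius norm. The gradient $\nabla g$ is a symmetric matrix and $\nabla^2g[\cdot,\cdot]$ is the Hessian form. Truncation is $\mathsf T_u(x)=x1_{\{|x|\le u\}}$. The matrix geometric mean is
$$x\#z=x^{1/2}(x^{-1/2}zx^{-1/2})^{1/2}x^{1/2}.$$
Put $l=\lfloor\Delta^{-1/2}\rfloor$, $h=l\Delta$, $R=\lceil\log(1/\Delta)\rceil$ and $R_1=R+2$.

## 3. Methods

We expand $g$ to second order around a pilot computed from the past, and estimate the linear and quadratic terms separately. The tuning parameters are
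$$k=\lfloor\Delta^{-\kappa}\rfloor,\quad k_0=\lfloor\Delta^{-\kappa_0}\rfloor,\quad r=\Delta^{-\theta},\quad u=\Delta^{-\rho},\quad u'=ur^{3/2}.$$

### 3.1. Building blocks

**Local statistics.** The tents $w_b(i)=(1-|i/l-b|)_+$ form a partition of unity. For an even function $K$ with values in the symmetric matrices and support in $[-R,R]$, set
$$Z_b[K]=\frac1h\sum_{i,j}w_b(i)\,\Delta_iY^{\mathsf T}K\Big(\frac{i-j}l\Big)\Delta_jY .$$
Block $b$ uses only data from $I_b=[(b-R_1)h,(b+R_1)h]$, at distance at least $h$ from its ends.

Fix a smooth even $\varphi$, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Define symmetric matrices $Z_b,Z_b'$ by
$$\operatorname{tr}(AZ_b)=Z_b[A\varphi],\qquad \operatorname{tr}(AZ'_b)=Z_b[A\varphi(r\,\cdot)]\qquad(A\text{ symmetric}).$$

**Groups and pilots.** Group $m$ consists of the blocks $\mathcal B_m=\{mk+1,\dots,(m+1)k\}$. Put $s_m=(mk-R_1)h$ and
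$$\mathcal P_m=\{(a,b)\in\mathcal B_m^2:\ 2R_1\le b-a\le k-2R_1\}.$$
Every block of the group belongs to the same number of these pairs.

Let $\hat c_m$ be the average of $\mathsf T_u(Z_b)$ over $mk-2R_1-k_0<b\le mk-2R_1$.

With $p=\lfloor\Delta^{-1/4}\rfloor$, divide the last $2p^2$ observations before $s_m$ into $p$ runs of length $2p$. In each run, subtract the sum of the first half from the sum of the second half and divide by $\sqrt{2p}$. Average the outer products of these vectors and clip the eigenvalues to $[1/R,R]$. This defines $\hat\gamma_m$.

**Weights.** For positive definite $x,z$, write $x=UU^{\mathsf T}$ and $z=U\operatorname{diag}(\lambda_i^2)U^{\mathsf T}$ with $\lambda_i>0$. Define $K=K_{A,x,z}$ by
$$(U^{\mathsf T}K(t)U)_{ij}=(U^{\mathsf T}AU)_{ij}\,\frac{\lambda_ie^{-|t|/\lambda_i}-\lambda_je^{-|t|/\lambda_j}}{\lambda_i-\lambda_j},\tag{3.1}$$
extended by continuity to $\lambda_i=\lambda_j$. Set $A_m=\nabla g(\hat c_m)$, $Q_m=\nabla^2g(\hat c_m)$ and
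$$K_m(t)=K_{A_m,\hat c_m,\hat\gamma_m}\big((|t|-1/R)_+\big)\,\varphi(t/R).$$

### 3.2. The estimator

**Definition 1.** For real-valued $g$, let
$$\begin{aligned}\hat S(g)_t=kh\sum_m\Big\{&g(\hat c_m)+\frac1k\sum_{b\in\mathcal B_m}\mathsf T_u(Z_b[K_m])-\operatorname{tr}(A_m\hat c_m)\\&+\frac1{2|\mathcal P_m|}\sum_{(a,b)\in\mathcal P_m}Q_m\big[\mathsf T_{u'}(Z'_a)-\hat c_m,\ \mathsf T_u(Z_b)-\hat c_m\big]\Big\}.\end{aligned}$$
Here and below, $\sum_m$ runs over the $m$ with $mk\ge k_0+3R_1$ and $s_{m+1}+2R_1h\le t$. A summand that is undefined is set to zero. Vector-valued $g$ is treated componentwise.

### 3.3. Choosing tuning parameters

We require
$$\begin{gathered}0<\kappa<\frac12-\frac1{8H},\qquad (1-2\beta)\Big(\frac12-\kappa\Big)<\theta<\frac\kappa3,\\ \kappa\vee\frac16<\kappa_0<\frac12-\frac1{4(3H\wedge1)},\qquad 0<\rho<\frac{1-\nu}4\wedge\frac{\kappa-3\theta}2.\end{gathered}\tag{3.2}$$
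Letting $\kappa$ approach its upper bound shows that (3.2) is solvable exactly when $(\star)$ holds. Its first line balances three effects.

1. *Roughness.* Variation of $c$ inside a group causes a bias of order $(kh)^{2H}$.
2. *Leverage.* The error of the earlier factor $Z_a'$ may be correlated with later volatility. Only the part of this error generated by the price alone matters, and the shorter bandwidth reduces that part by $r^{-1/2}$. The remaining bias has order $(rk)^{-1/2}(kh)^\beta$.
3. *Noise.* The shorter bandwidth inflates the variance of $Z_a'$ by $r^3$. This is harmless when $r^3=o(k)$.

## 4. Asymptotics

### 4.1. Elements

Define
$$v(K;x,z)=2\int_{\mathbb R}\operatorname{tr}\big(KxKx+2K'xK'z+K''zK''z\big)\,dt,\qquad v^*(A,x,z)=8\operatorname{tr}\big(AxA\,(x\#z)\big),$$
$$V(g)_t=\int_0^tv^*(\nabla g(c_s),c_s,\gamma_s)\,ds.$$
Lemma 2 shows that $v(K;x,z)\ge v^*(A,x,z)$ whenever $K(0)=A$. The variance in [7] is the integral of $v$ for one such kernel, namely $\nabla g(c_s)$ times the rescaled autocorrelation of the pre-averaging weight. Hence $V(g)$ is never larger.

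### 4.2. The formal results

**Theorem 1.** *Suppose that Assumptions A and B hold with $(\star)$, and choose the tuning parameters by (3.2). Then, $\mathcal F$-stably in law in the Skorokhod space,*
$$\Delta^{-1/4}\big(\hat S(g)-S(g)\big)\longrightarrow\mathcal Z.$$
*Given $\mathcal F$, the limit $\mathcal Z$ is a continuous centered Gaussian martingale with variance $V(g)$. For vector-valued $g$ the convergence is joint, with covariances obtained by polarization.*

In the next two theorems $t=1$ and $\Delta=1/n$, and infima run over all estimators.

**Theorem 2.** *Let $c,\gamma$ be deterministic, continuous and positive definite. Let $X_0=\mu=J=0$, and let the $\varepsilon_i\sim N(0,\gamma_{i/n})$ be independent of each other and of $W$. With $A=\nabla g(c)$, put $B=2\{cA(c\#\gamma)+(c\#\gamma)Ac\}$. If $\mathbb E_\vartheta$ refers to the spot covariance $c+\vartheta n^{-1/4}B$, then*
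$$\lim_{a\to\infty}\liminf_{n\to\infty}\ \inf_{T_n}\sup_{|\vartheta|\le a}\sqrt n\,\mathbb E_\vartheta\big(T_n-S(g)_1\big)^2\ge V(g)_1.$$

Now let $d=1$. Let $\mathcal M(H,\beta,L)$ be the class of models $X=\int\sigma\,dW$ that satisfy $\frac12\le c\le2$, (2.1) and (2.2), with i.i.d. $N(0,1)$ noise independent of $\mathcal F$. Put
$$\mathcal R_n(L,x)=\inf_{T_n}\sup_{\mathcal M(H,\beta,L)}\mathbb P\big(n^{1/4}|T_n-S(g)_1|>x\big).$$

**Theorem 3.** *Let $g$ be $C^3$ near $[\frac12,2]$, with $g''(1)\ne0$.*

*(a) If $(\star)$ holds, then $\limsup_n\mathcal R_n(L,x)\le C_g/x^2$ for all $L,x>0$, where $C_g$ depends only on $g$.*

*(b) If $(\star)$ fails, then for every $x$ there is an $L$ with $\liminf_n\mathcal R_n(L,x)\ge1/3$.*

*(c) If $H<1/4$ or $2H+3\beta<2$, there is an $\eta>0$ such that $\liminf_n\mathcal R_n(L,n^\eta)\ge1/3$ for every $L>0$.*

Thus outside the closure of $(\star)$ the rate $n^{1/4}$ is lost by a power of $n$. On the boundary, no bound of type (a) can hold.

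### 4.3. Confidence intervals

Let $\hat V(g)_t=kh\sum_mv^*(A_m,\hat c_m,\hat\gamma_m)$. Section B.6 shows that $\hat V(g)_t\to V(g)_t$ in probability. Stable convergence then gives the following.

**Corollary 1.** *Under the conditions of Theorem 1, in restriction to $\{V(g)_t>0\}$,*
$$\big(\Delta^{1/2}\hat V(g)_t\big)^{-1/2}\big(\hat S(g)_t-S(g)_t\big)\to N(0,1)\quad\text{in law}.$$

## 5. Applications

### 5.1. Quarticity

For $d=1$ and $g(x)=x^2$, the efficient variance is $32\int_0^tc_s^{7/2}\gamma_s^{1/2}ds$. Theorem 3 applies to this functional.

### 5.2. Principal components and regression

A simple eigenvalue $\lambda_s$ of $c_s$ with unit eigenvector $e_s$ has gradient $e_se_s^{\mathsf T}$. Its integral is estimated with variance $8\int_0^t\lambda_s\,e_s^{\mathsf T}(c_s\#\gamma_s)e_s\,ds$. Regression coefficients and precision matrices are covered as well, because $g$ need only be smooth near the range of $c$.

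## 6. Discussions

Theorem 3 concerns nonparametric classes. It does not exclude the rate $n^{1/4}$ in a particular fractional model with $H\le1/4$, and it does not identify the exact rate outside $(\star)$. The tuning requires lower bounds for $H$ and $\beta$. The restriction $\nu<1$ is the same as in [7]. We have not studied finite-sample performance.

## Appendix A. Assumptions

**Assumption A (signal).** The processes $\mu,\sigma$ are progressively measurable and bounded. The process $c$ stays in a compact convex set $\mathcal S$ of positive definite matrices, and $g$ is $C^3$ near $\mathcal S$. Conditions (2.1) and (2.2) hold, and $\mathbb E|\mu_t-\mu_s|\le L|t-s|^\varpi$ for some $\varpi>0$.

The process $J$ is adapted. Its variation on any interval $I$ is at most the increment $\Lambda(I)$ of a driftless subordinator with bounded jumps, whose Lévy measure integrates $x^\nu$ for some $\nu\in(0,1)$.

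**Assumption B (noise).** The noise is defined on an extension of the space. Given $\mathcal F$, it is centered and $R^2$-dependent, with $\mathbb E(|\varepsilon_i|^5\mid\mathcal F)\le L$. The conditional law of $(\varepsilon_j)_{j\le i}$ is $\mathcal F_{i\Delta}$-measurable. There is a bounded, progressively measurable, positive semidefinite $\gamma$ such that, for all $s$ and $i\ge R^2$,
$$\mathbb E\Big|\sum_j\mathbb E(\varepsilon_i\varepsilon_j^{\mathsf T}\mid\mathcal F)-\gamma_s\Big|\le L(|i\Delta-s|+\Delta)^\varpi.$$

For Theorem 1 these assumptions need only hold locally. That is, on each bounded interval the model should agree, on an event of $\mathcal F$ with probability arbitrarily close to one, with a model satisfying them. The usual localization [14, Section 4.4.1] therefore covers the model of [7, 8].

We now verify the table in Section 2.1. Since $c_s\in\mathcal H_s$, (2.1) implies (2.2) with $\beta=H$, up to the constant. If $\sigma$ is $\mathcal F_0$-measurable, which is the case of no leverage, the left side of (2.2) vanishes.

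Suppose $\mathbb E|c_t-c_s|^2\lesssim t-s$, as for semimartingale and long-memory models. Replace $\sigma$ by $c^{1/2}$ and $W$ by $\int c^{-1/2}\sigma\,dW$. Then $H=\beta=1/2$.

Finally, let $\sigma_t=F(G_t,G'_t)$ with $F\in C_b^2$ and $\mathbb E|G'_t-G'_s|^2\lesssim t-s$. Let $G_t=\int_0^t(t-v)^{H-1/2}\eta_v\,dW_v$, where $\eta$ is bounded and $H$-Hölder in $L^2$. The Burkholder–Davis–Gundy (BDG) inequality gives $\|G_t-G_s\|_q\lesssim(t-s)^H$ for all $q$, hence (2.1). Linearize $FF^{\mathsf T}$ in its first argument at $(G_s,G'_s)$, and replace $\eta_v$ by $\eta_s$ for $v>s$. The result lies in $\mathcal H_s$, at $L^2$-distance $O((t-s)^{2H\wedge1/2})$ from $c_t$.

## Appendix B. Derivation of Theorem 1

### B.1. Preliminaries

**I. Conventions.** Fix a horizon $T$. Write $x\ll y$ if $x/y=O(\Delta^\eta)$ for some $\eta>0$. A process is *negligible* if the mean of its supremum norm on $[0,T]$ is $\ll\Delta^{1/4}$.

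Following [11], write $\xi\prec y$ if $\mathbb P(|\xi|>\Delta^{-\eta}y)=O(\Delta^q)$ for all $\eta,q>0$, uniformly in all indices. This absorbs powers of $R$. After the truncation in III, all variables have $L^q$ norms of polynomial size, so such bounds may be used inside expectations.

Condition (3.2) gives $k\le k_0\ll\Delta^{-1/4}$, $r\ll\Delta^{-1/12}$ and
$$\begin{gathered}(kh)^{2H}+(k_0h)^{3H\wedge1}+k_0^{-3/2}+(rk)^{-1/2}(kh)^\beta\ll\Delta^{1/4},\\ u'\ll k^{1/2},\qquad(k_0h)^{2H}\ll1/k.\end{gathered}\tag{B.1}$$
The last relation follows from $2H(\frac12-\kappa_0)>\frac H2\ge\frac12-\frac1{8H}>\kappa$.

**II. Filtrations.** Let
$$\mathcal G_t=\mathcal F_t\vee\sigma(\varepsilon_i:i\Delta\le t),\qquad\tilde{\mathcal G}_t=\mathcal F\vee\mathcal G_t,\qquad\mathbb E_m=\mathbb E(\cdot\mid\mathcal G_{s_m}).$$
By Assumption B, $\mathbb E(\xi\mid\mathcal G_t)=\mathbb E(\xi\mid\mathcal F_t)$ for $\mathcal F$-measurable $\xi$. In particular, $W$ is a $\mathcal G$-Brownian motion.

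Call $(\eta_b)$ an *array* for a filtration if $\eta_b$ is measurable at the right end of $I_b$ and conditionally centered at its left end.

**Lemma 1.** *For an array and $q\ge2$, we have $\big\|\max_B|\sum_{b\le B}\eta_b|\big\|_q\prec(\sum_b\|\eta_b\|_q^2)^{1/2}$.*

*Proof.* Split the indices modulo $2R_1$, and apply the BDG and Minkowski inequalities. ∎

The same splitting and Rosenthal's inequality show that $O(R^2)$-dependent variables $0\le x_i\le B$ satisfy
$$\textstyle\sum_ix_i\prec\sum_i\mathbb Ex_i+B.\tag{B.2}$$

**III. Truncating the noise.** With probability tending to one, all $|\varepsilon_i|\le\Delta^{-5/24}$. Truncate at this level and recenter given $\mathcal F$. We may then suppose that the data contain $\varepsilon_i+\bar\varepsilon_i$, where $\bar\varepsilon_i$ is adapted, $|\bar\varepsilon_i|\lesssim\Delta^{5/6}$ and $|\varepsilon_i|\le2\Delta^{-5/24}$. The new $\varepsilon$ satisfies Assumption B with adjusted constants.

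Let $I$ be an index interval with $|I|\ge l/r$. Since $l/r\ge\Delta^{-5/12}$, (B.2) gives $\sum_I|\varepsilon_i|^2\prec|I|$. Suppose $\alpha_i\prec\alpha$ and $\alpha_i$ is $\tilde{\mathcal G}_{(i-R^2-1)\Delta}$-measurable. Burkholder's inequality on residue classes then gives
$$\textstyle\sum_{i\in I}\alpha_i^{\mathsf T}\varepsilon_i\prec\alpha|I|^{1/2}.\tag{B.3}$$

**IV. The optimal kernel.**

**Lemma 2.** *Let $x>0$ and $z\ge0$, and let $K$ be even with two square-integrable derivatives. Then $v(K;x,z)$ is nondecreasing in $z$, and $v(K;x,z)\ge v^*(K(0),x,z)$. For $z>0$, equality holds for the kernel (3.1).*

*Proof.* Put $f=x+\omega^2z$. By Plancherel's theorem, $v=\pi^{-1}\int\operatorname{tr}(\hat Kf\hat Kf)\,d\omega$, which is nondecreasing in $z$.

Let $z>0$. After the change of basis $U$ we may take $x=I$ and $z=\operatorname{diag}(\lambda_i^2)$. With $f_i=1+\lambda_i^2\omega^2$,
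$$v=\frac1\pi\sum_{i,j}\int\hat K_{ij}^2f_if_j,\qquad K_{ij}(0)=\frac1{2\pi}\int\hat K_{ij},\qquad\frac1{2\pi}\int\frac{d\omega}{f_if_j}=\frac1{2(\lambda_i+\lambda_j)}.$$
The Cauchy–Schwarz inequality gives $v\ge4\sum_{i,j}(\lambda_i+\lambda_j)K_{ij}(0)^2=v^*$. Equality holds exactly when $\hat K_{ij}\propto1/(f_if_j)$, which is (3.1). Singular $z$ follows by continuity. ∎

### B.2. Properties of the local statistics: I. continuous part

Let $K$ be one of $K_m$ (with $b\in\mathcal B_m$), $A\varphi$ or $A\varphi(r\,\cdot)$, where $A$ is constant. Put $\varrho=r$ in the last case and $\varrho=1$ otherwise.

In the proof we replace $\hat c_m$ by its projection onto a small compact convex neighborhood of $\mathcal S$. Lemma 5, which uses only the kernel $A\varphi$, shows that this changes nothing with probability tending to one.

The $\lambda_i$ in (3.1) then lie in $[R^{-1/2}/C,CR^{1/2}]$. So on $t>0$, that kernel and its first three derivatives are bounded by $R^Ce^{-t/(C\sqrt R)}$. Its first derivative vanishes at $0$. Consequently $K_m$ is $C^1$ and constant on $[-1/R,1/R]$, its piecewise derivatives up to order three are $O(R^C)$, and uniformly
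$$v(K_m;\hat c_m,\hat\gamma_m)=v^*(A_m,\hat c_m,\hat\gamma_m)+o(1).\tag{B.4}$$

Let $M=\int\sigma\,dW$. A star marks statistics computed from $Y^*=M+\varepsilon$. Put
$$F(i,j)=w_b(i)K((i-j)/l),\qquad\bar c_b=h^{-1}\int w_b(\lceil t/\Delta\rceil)\,c_t\,dt.$$
Itô's formula gives
$$Z_b^*[K]=\operatorname{tr}(K(0)\bar c_b)+\xi_b[K],\qquad\xi_b=\xi_b^M+\xi_b^\varepsilon,\qquad\xi_b^M=\frac1h\int\Big(\int_0^t\tilde F(t,s)\,dM_s\Big)^{\mathsf T}dM_t.$$
Here $\tilde F(t,s)=F(i,j)+F(j,i)$ for $i=\lceil t/\Delta\rceil$ and $j=\lceil s/\Delta\rceil$, and $\xi_b^\varepsilon$ collects the terms containing noise.

**Lemma 3.**

*(i) $\xi^M$ is a $\mathcal G$-array, and $\xi^\varepsilon$ is both a $\mathcal G$-array and a $\tilde{\mathcal G}$-array. Moreover $\xi_b^M\prec\varrho^{-1/2}$ and $\xi_b^\varepsilon\prec\varrho^{3/2}$.*

*(ii) For $b\in\mathcal B_m$, replacing $\sigma$ by $\sigma_{s_m}$ changes $\xi_b^M$ by $\prec\varrho^{-1/2}(kh)^H$ and $\xi_b^\varepsilon$ by $\prec\varrho^{1/2}(kh)^H$ in $L^2$.*

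*(iii) Both $\sum_iF(i,j)\Delta_iY^*$ and $\sum_jF(i,j)\Delta_jY^*$ are $\prec\varrho^{1/2}\Delta^{1/4}$. Adding $\bar\varepsilon$ to $Y^*$ preserves this bound and changes $Z_b^*[K]$ by $\prec\Delta^{1/3}$.*

*Proof.* Up to powers of $R$, the array $F$ has $l$ nonzero rows and columns, each with $l/\varrho$ nonzero entries. Its entries, first differences and mixed second differences are of order $1$, $\varrho/l$ and $\varrho^2/l^2$ respectively.

By BDG, the inner integral in $\xi^M_b$ is $\prec(h/\varrho)^{1/2}$. A second application gives $\xi_b^M\prec\varrho^{-1/2}$.

Now sum by parts in every noise increment. The mixed terms become $h^{-1}\sum_i\alpha_i^{\mathsf T}\varepsilon_i$, where the $\alpha_i$ are integrals against $M$ of size $\prec(\varrho/l)(h/\varrho)^{1/2}$. By (B.3), these terms are $\prec\varrho^{1/2}$.

The pure noise term is $h^{-1}\sum\varepsilon_i^{\mathsf T}C_{ij}\varepsilon_j$, where $C_{ij}$ is the mixed second difference of $F$. Because $K$ is constant near zero,
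$$C_{ij}=0\quad\text{for }|i-j|\le3R^2.\tag{B.5}$$
So this term is conditionally centered. Two applications of (B.3), first to the earlier index, bound it by
$$h^{-1}(\varrho/l)^2(l/\varrho)^{1/2}l^{1/2}\asymp\varrho^{3/2}.$$
This proves (i).

For (ii), replace one occurrence of $\sigma$ at a time. Use the Itô isometry, (2.1) and the bound on the inner integral.

The sums in (iii) are $\prec(h/\varrho)^{1/2}+(\varrho/l)(l/\varrho)^{1/2}$, and $\bar\varepsilon$ adds $\prec\Delta^{5/6}$. After summation by parts, the effect of $\bar\varepsilon$ on $Z^*_b[K]$ is
$$\prec h^{-1}\,l\,\Delta^{5/6}(\varrho/l)\varrho^{1/2}\Delta^{1/4}\asymp\varrho^{3/2}\Delta^{7/12}\le\Delta^{1/3}.\qquad∎$$

For the matrix statistics we write $Z_b^*=\bar c_b+\xi_b$ and $Z_b'^*=\bar c_b+\xi'_b$.

### B.3. Properties of the local statistics: II. jumps and pilots

Let $D_b=\mathsf T_u(Z_b)-Z_b^*$ and $D_b'=\mathsf T_{u'}(Z_b')-Z_b'^*$.

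**Lemma 4.**

*(i) The average $\bar D$ of $|D_b|$ over $j\le k_0$ consecutive blocks satisfies $\bar D\prec u/j$ and $\mathbb E\bar D\prec u^{1/2}\Delta^{1/4}$. The same holds for $D'$, with $u'$ in place of $u$.*

*(ii) The process $h\sum_m\sum_{b\in\mathcal B_m}\{\mathsf T_u(Z_b[K_m])-Z_b^*[K_m]\}$ is negligible.*

*Proof.* If $|z^*|\le u/2$, then $|\mathsf T_u(z)-z^*|\le2(|z-z^*|\wedge u)$.

Put $y_b=\Delta^{-1/4}(\Lambda(I_b)+|I_b|)$, so that $\mathbb Ey_b\prec\Delta^{1/4}$. Lemma 3(iii) gives $Z_b[K]-Z_b^*[K]\prec\varrho^{1/2}y_b+y_b^2$. Also $Z_b^*[K]\prec\varrho^{3/2}$ and $y^2\wedge u\le u^{1/2}y$. Therefore
$$D_b\prec(u^{1/2}y_b)\wedge u,\qquad D_b'\prec(u'^{1/2}y_b)\wedge u'.$$
Part (i) follows from (B.2) and $j\le\Delta^{-1/4}$.

For (ii), first compare with the untruncated statistic of $Y-J$. By the same argument, the difference is $\prec(u^{1/2}\Delta^{-1/4}\Lambda(I_b))\wedge u$. Subadditivity gives $\mathbb E[(y\Lambda(I))\wedge1]\lesssim|I|y^\nu$. The mean of the difference is thus $\prec u\Delta^{1/2-\nu/4}\ll\Delta^{1/4}$.

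The terms containing $\bar\varepsilon$, and the term quadratic in the drift, are $\prec\Delta^{1/3}$. In the cross term between the drift and $Y^*$, freeze $\mu$ at the left end of $I_b$. This costs $\prec h^\varpi\Delta^{1/4}$ in mean. What remains is a $\mathcal G$-array of size $\prec\Delta^{1/4}$, and Lemma 1 applies. ∎

For $b\in\mathcal B_m$ put $e_b=\bar c_b-\hat c_m$. Let $\Pi$ denote the clipping of eigenvalues to $[1/R,R]$.

**Lemma 5.** *The distance from the original $\hat c_m$ to $\mathcal S$ is $\prec k_0^{-1/2}$. Moreover*
$$\mathbb E|e_b|^2+\mathbb E|\hat c_m-c_{s_m}|^2\prec1/k,\qquad\mathbb E|e_b|^3\ll\Delta^{1/4},\qquad\mathbb E|\hat\gamma_m-\Pi\gamma_{s_m}|\ll1.$$

*Proof.* By Lemmas 1, 3 and 4, $\hat c_m$ differs from an average of $c$ by $\prec k_0^{-1/2}+u/k_0\lesssim k_0^{-1/2}$. This average lies in $\mathcal S$ and involves only times within $O(k_0h)$ of $s_m$. The $q$th moments in question are therefore $\prec k_0^{-q/2}+(k_0h)^{qH\wedge1}$. Now use (B.1).

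Consider the $p$ vectors defining $\hat\gamma_m$. The contribution of $M+\bar\varepsilon$ is $\prec\Delta^{1/4}$. The contributions of drift and jumps have a common bound with mean $O(p^{1/2}h)$.

Given $\mathcal F$, the averaged outer product of the noise parts has variance $\prec1/p$. Its conditional mean differs by $\prec1/p$ from an average of the matrices $\sum_j\mathbb E(\varepsilon_i\varepsilon_j^{\mathsf T}\mid\mathcal F)$. So for some $\eta>0$, the unclipped estimator is within $\Delta^\eta$ of $\gamma_{s_m}$ with probability $1-O(\Delta^\eta)$. Finally, $\Pi$ is Lipschitz and $O(R)$. ∎

### B.4. Structure

Let $\langle\cdot\rangle_m$ denote the average over $(a,b)\in\mathcal P_m$. Then $\hat S(g)-S(g)=\sum_{j=0}^4S^j$, where
$$\begin{aligned}
S^0&=h\sum_m\sum_{b\in\mathcal B_m}g(\bar c_b)-S(g),\\
S^1&=kh\sum_m\Big\{\frac1k\sum_{b\in\mathcal B_m}\big(g(\hat c_m)+\operatorname{tr}(A_me_b)-g(\bar c_b)\big)+\tfrac12\langle Q_m[e_a,e_b]\rangle_m\Big\},\\
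S^2&=\tfrac12kh\sum_m\big\langle Q_m[\xi'_a+e_a,\xi_b]+Q_m[\xi_a'^\varepsilon,e_b]+Q_m[\xi_a'^M,e_b]\big\rangle_m,\\
S^4&=h\sum_m\sum_{b\in\mathcal B_m}\xi_b[K_m].
\end{aligned}$$
The term $S^3$ consists of the process in Lemma 4(ii) and all quadratic terms containing $D$ or $D'$.

### B.5. Asymptotic negligibility

**Lemma 6.** *The processes $S^0,\dots,S^3$ are negligible.*

*Proof.* **The term $S^0$.** Expand $g(c_t)$ around $\bar c_b$ and integrate against $w_b$. The linear term vanishes, and the remainders sum to $O(h^{2H})$ in mean. The tents sum to one except on end intervals of length $O(k_0h)\ll\Delta^{1/4}$.

**The term $S^1$.** Each block belongs to equally many pairs, so
$$\langle Q_m[e_a,e_b]\rangle_m=\frac1k\sum_{b\in\mathcal B_m}Q_m[e_b,e_b]-\tfrac12\langle Q_m[\bar c_a-\bar c_b,\bar c_a-\bar c_b]\rangle_m.$$
By Taylor's formula, each brace in $S^1$ has absolute mean $\lesssim\max_b\mathbb E|e_b|^3+(kh)^{2H}\ll\Delta^{1/4}$.

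**The first two parts of $S^2$.** Note that $|\mathcal P_m|\asymp k^2$. In the first part, sum over $a$ for fixed $b$. Since $I_a$ precedes $I_b$, this gives a $\mathcal G$-array. In the second part, sum over $b$ for fixed $a$. Since $Q_m$ and $e_b$ are $\tilde{\mathcal G}_{s_m}$-measurable, this gives a $\tilde{\mathcal G}$-array.

By Lemmas 1, 3 and 5, the entries of both arrays have $L^2$ norm $\prec h(r^3/k)^{1/2}$. Lemma 1 bounds their sums by $h^{1/2}(r^3/k)^{1/2}\ll\Delta^{1/4}$.

**The third part of $S^2$.** This is the leverage term. Put
$$\Xi_b=\frac1k\sum_{a:(a,b)\in\mathcal P_m}\xi_a'^M\prec(rk)^{-1/2},\qquad U_m=\frac1k\sum_{b\in\mathcal B_m}Q_m[\Xi_b,e_b].$$
We must show that $kh\sum_mU_m$ is negligible.

The variable $U_m$ is $\mathcal G_{s_{m+2}}$-measurable, and $\|U_m\|_2\prec1/k$. Treat even and odd $m$ separately. Doob's inequality bounds $kh\sum_m(U_m-\mathbb E_mU_m)$ by $\prec(h/k)^{1/2}\ll\Delta^{1/4}$.

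Since $\mathbb E_m\Xi_b=0$, we may replace $e_b$ by $\bar c_b-c_{s_m}$ in $\mathbb E_mU_m$. Let $\Xi_b^\circ$ be $\Xi_b$ with $\sigma$ frozen at $s_m$. By Lemmas 1 and 3(ii), replacing $\Xi_b$ by $\Xi^\circ_b$ costs $\prec(kh)^{2H}$ in mean.

Given $\mathcal F_{s_m}$, the variable $\Xi_b^\circ$ is a double Wiener integral. It is therefore conditionally orthogonal to $\mathcal H_{s_m}$. By (2.2), $\bar c_b-c_{s_m}$ lies within $O((kh)^\beta)$ of that space in $L^2$. Hence
$$\mathbb E|\mathbb E_mU_m|\prec(kh)^{2H}+(rk)^{-1/2}(kh)^\beta\ll\Delta^{1/4}.$$

**The term $S^3$.** Let $\bar D,\bar D',\bar e$ be the averages of $|D_b|,|D_b'|,|e_b|$ over group $m$. Sum the factors $\xi$ and $\xi'$ first, using Lemma 1. The averaged quadratic terms of this group are then
$$\prec\bar D'\big(k^{-1/2}+\bar D+\bar e\big)+\bar D\big((r^3/k)^{1/2}+\bar e\big).$$
Use $\bar D'\bar e\le\bar D'^{3/2}+\bar e^3$ and $\bar D'^{3/2}\prec(u'/k)^{1/2}\bar D'$, and likewise for $\bar D$. Lemmas 4 and 5 bound the mean by
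$$u'k^{-1/2}\Delta^{1/4}+\mathbb E\bar e^3\ll\Delta^{1/4}.\qquad∎$$

### B.6. Stable convergence

In $S^4$, drop the last $2R_1$ blocks of each group and freeze $\sigma$ at $s_m$. Both changes are negligible by Lemmas 1 and 3. The result is $\Delta^{1/4}\sum_m\zeta_m$, where $\zeta_m$ is $\mathcal G_{s_{m+1}}$-measurable and
$$\mathbb E_m\zeta_m=0,\qquad\textstyle\sum_m\mathbb E\zeta_m^4\prec kh.\tag{B.6}$$

**Conditional variances.** Write $x=c_{s_m}$, $z=\gamma_{s_m}$ and $K=K_m$. The variable $\Delta^{1/4}\zeta_m$ is a centered quadratic form in $\sigma_{s_m}\Delta_iW+\Delta_i\varepsilon$. Its coefficients are $K((i-j)/l)$, except on two end zones whose contribution to $\mathbb E_m\zeta_m^2$ is $\prec h$.

Its Brownian, mixed and pure noise parts are conditionally uncorrelated, by (B.5). Also by (B.5), the fourth noise moments that occur factor exactly into pairs. After summation by parts, the three variances are, to leading order,
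$$2\Delta^2kl^2\!\int\!\operatorname{tr}(KxKx),\qquad4\Delta k\!\int\!\operatorname{tr}(K'xK'z),\qquad2kl^{-2}\!\int\!\operatorname{tr}(K''zK''z).$$

Three approximations lead to these expressions. We replace differences and sums by derivatives and integrals. We treat the coefficients as constant over lags at most $R^2$. We replace $\sum_j\mathbb E(\varepsilon_i\varepsilon_j^{\mathsf T}\mid\mathcal F)$ by $z$. Relative to $k\Delta$, the first two cost $\prec1/l$, because $K''$ is piecewise Lipschitz. The third costs $\prec(kh)^\varpi$ in mean. Thus, in $L^1$ and uniformly in $m$,
$$(kh)^{-1}\mathbb E_m\zeta_m^2=v(K_m;x,z)+o(1).$$

For small $\Delta$ we have $z\le\Pi z$. Lemmas 2 and 5 and (B.4) give, again in $L^1$,
$$v^*(A_m,x,z)\le v(K_m;x,z)\le v(K_m;x,\Pi z)=v^*(A_m,\hat c_m,\hat\gamma_m)+o(1).$$
By Lemma 5 and continuity of $v^*$, both ends equal $v^*(\nabla g(x),x,z)+o(1)$. Since $c$ and $\gamma$ are continuous in $L^1$,
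$$\textstyle\sum_m\mathbb E_m\zeta_m^2\to V(g)_t\quad\text{and}\quad\hat V(g)_t\to V(g)_t\quad\text{in }L^1.\tag{B.7}$$

**The limit.** A sequence of square-integrable martingales starting at zero is tight if its predictable variations converge to a continuous process [16, Theorem VI.4.13]. It remains to identify the stable limit.

Let $\vartheta$ be a step function, and let $\vartheta_m$ be its value when group $m$ enters the sum. Let $U$ be bounded and $\mathcal F$-measurable. Put $U_t=\mathbb E(U\mid\mathcal F_t)$ and $\delta_mU=U_{s_{m+1}}-U_{s_m}$.

By (B.6) and (B.7), a predictable stopping, which occurs with vanishing probability, makes $\sum_m\mathbb E_m\zeta_m^2$ bounded and each of its terms small. Then
$$\mathcal E=\prod_m\frac{e^{i\vartheta_m\zeta_m}}{\mathbb E_me^{i\vartheta_m\zeta_m}}$$
is the terminal value of a bounded martingale. The product of its denominators tends to $\exp(-\frac12\int\vartheta^2dV(g))$ in probability. Moreover
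$$|\mathbb E(U\mathcal E)-\mathbb EU|\lesssim\sum_m\mathbb E|\mathbb E_m(\zeta_m\delta_mU)|+\sum_m\mathbb E(\zeta_m^2|\delta_mU|).$$
The second sum tends to zero by (B.6) and the Cauchy–Schwarz inequality.

In the first sum, the parts of $\zeta_m$ containing noise drop out on conditioning on $\tilde{\mathcal G}_{s_m}$. The remaining part is $\int_{s_m}^{s_{m+1}}\psi\,dW$, with $\mathbb E_m\psi_t=0$ and $\mathbb E\int_0^T|\psi|^2dt=O(1)$. Write $d\langle U,W\rangle_t=\alpha_t\,dt$. The first sum is then bounded by a constant times
$$\Big(\sum_m\mathbb E\int_{s_m}^{s_{m+1}}|\alpha_t-\mathbb E_m\alpha_t|^2dt\Big)^{1/2}.$$
This tends to zero, because simple predictable processes are dense in $L^2$.

Replacing $U$ by $U\exp(-\frac12\int\vartheta^2dV(g))$, we obtain
$$\mathbb E\big[Ue^{i\sum\vartheta_m\zeta_m}\big]\to\mathbb E\big[Ue^{-\frac12\int\vartheta^2dV(g)}\big].$$
Together with Lemma 6, this proves Theorem 1. The vector case follows because $\zeta_m$ is linear in $g$. ∎

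Lemma 6 and the variance bounds depend only on the constants in the assumptions. Chebyshev's inequality for $\sum_m\zeta_m$ therefore proves Theorem 3(a), with $C_g=8\max_{1/2\le y\le2}g'(y)^2y^{3/2}$.

## Appendix C. Derivation of the lower bounds

### C.1. Proof of Theorem 2

Divide $[0,1]$ at grid points into $N$ nearly equal intervals and reveal $X$ at their ends. This can only increase the Fisher information, and it makes the intervals independent.

First suppose that $c,\gamma,B$ are constant on an interval with $q\sim n/N$ steps. The observed increments have covariance
$$\Sigma_0=I_q\otimes c/n+L_q\otimes\gamma,$$
where $L_q$ is the path Laplacian, with eigenvalues $4\sin^2(\pi j/2q)$ for $0\le j<q$. The information for $\vartheta$ is
$$\frac1{2\sqrt n}\sum_{j<q}\operatorname{tr}\Big[\Big(\big(c+4n\sin^2\tfrac{\pi j}{2q}\,\gamma\big)^{-1}B\Big)^2\Big]\to\frac1{4\pi N}\int_{\mathbb R}\operatorname{tr}\big[((c+\omega^2\gamma)^{-1}B)^2\big]d\omega=\frac{v^*}{4N}.$$
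The last equality holds because $B_{ij}=2(\lambda_i+\lambda_j)A_{ij}$ in the basis of Lemma 2. The same identity gives $\operatorname{tr}(AB)=v^*/2$.

In general the information is $\frac12|\Sigma^{-1/2}\dot\Sigma\Sigma^{-1/2}|^2$, which is nonincreasing in $\Sigma$. Fix $\eta>0$ and compare with the frozen coefficients. For large $N$ and $n$, continuity gives
$$\Sigma\ge(1-\eta)\Sigma_0,\qquad\pm(\dot\Sigma-\dot\Sigma_0)\le\eta n^{-5/4}I.$$
For symmetric matrices, $\pm E\le D$ implies $|E|\le|D|$. So the total information is at most $V(g)_1/4+o(1)$, uniformly in $|\vartheta|\le a$.

Also $n^{1/4}\partial_\vartheta S(g)_1\to V(g)_1/2$. The van Trees inequality [13], with the cosine-squared prior on $[-a,a]$, bounds the limiting risk below by
$$\frac{(V(g)_1/2)^2}{V(g)_1/4+\pi^2/a^2}.$$
Let $a\to\infty$. ∎

### C.2. Reduction for Theorem 3(b) and (c)

From here on, the letters $h,k,M$ are reassigned. Put $\delta=Mn^{-1/4}$, where $M$ is a large constant in (b) and a small power of $n$ in (c). We write $\tilde O$ for bounds up to powers of $\log n$.

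The null model is $c\equiv1$. We construct an alternative with three properties.

1. It lies in $\mathcal M(H,\beta,L_n)$, with $L_n$ bounded in (b) and $L_n\to0$ in (c).
2. With probability tending to one, $|S(g)_1-g(1)|\ge|g''(1)|\delta/3$.
3. Its data law is eventually within total variation $1/4$ of the null law.

Under one of the two models, any estimator then errs by more than $|g''(1)|\delta/7$ with probability at least $3/8-o(1)$. This proves both claims.

Each alternative consists of independent periods of equal length. The first period starts at an $\mathcal F_0$-measurable time $\tau$, uniform over one period length, and $c=1$ before $\tau$. For property 3 we reveal $\tau$ and the values of $X$ at the period ends, and we complete the last period with extra observations. The periods then give independent experiments.

We use the following Gaussian identity. If $\mathcal L_F$ is the density of $N(0,I+F)$ with respect to $N(0,I)$, then for small symmetric $F,F'$,
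$$\mathbb E_0(\mathcal L_F\mathcal L_{F'})=\det(I-FF')^{-1/2}.\tag{C.1}$$

### C.3. Roughness

This construction proves (b) for $H\le1/4$ and (c) for $H<1/4$. It is the usual random-sign mixture [6]. Rapidly oscillating volatility also appears in [22].

Take periods of length $h=n^{-1/2}/M$. Let $c=1+\epsilon\sqrt\delta$ on the first half of a period and $c=1-\epsilon\sqrt\delta$ on the second half, with independent $\mathcal F_0$-measurable fair signs $\epsilon$. Then $S(g)_1-g(1)=g''(1)\delta/2+o(\delta)$, which is property 2.

The left side of (2.2) is zero. The random shift gives
$$\mathbb E|\sigma_t-\sigma_s|^q\lesssim\delta^{q/2}\Big(\frac{t-s}h\wedge1\Big)\le(\delta h^{-2H})^{q/2}(t-s)^{qH}.$$
Since $\delta h^{-2H}\le M^2n^{H-1/4}$, property 1 holds.

On one period, take as data the increment of $X$ divided by $\sqrt h$, together with the deviations of the $Y_i$ from the chord of $X$. Given the sign, the covariance is $\Sigma+\epsilon\sqrt\delta E$, where the null covariance satisfies $\Sigma\ge I$.

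The first diagonal entry of $E$ is zero. The rest of its first row and column is $O(\sqrt h)$, and all other entries are $O(h)$. Hence $|E|^2\lesssim nh^2$.

Average (C.1) over two independent signs. The term of order $\delta$ cancels, so the $\chi^2$ divergence of one period is $O(\delta^2n^2h^4)$. The sum over periods is $O(\delta^2n^2h^3)=O(1/M)$. This gives property 3.

### C.4. Leverage

In the remaining cases $\frac14\le H\le\frac25$ and $\beta<\frac12$. Choose $a\in(0,1/16]$ such that
$$H(1-6a)\le\tfrac14,\qquad\beta(1-6a)\le\tfrac12-4a.\tag{C.2}$$
In (b), take $a=(4H-1)/(24H)$. The first relation is then an equality, and the second is $2H+3\beta\le2$. In (c), take $a$ slightly larger, so that both are strict.

With $2\le M\le n^{a/10}$, put
$$h=n^{-1/2-a},\qquad k=\lfloor M^{-3}n^{4a}\rfloor,\qquad\ell=kh,\qquad N=\lceil1/\delta\rceil.$$
Then $N\ge2k$ and $n^{-1/2}\le\ell=o(\delta)$. Each period consists of $k$ cells of length $h$.

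The idea is to keep the normalized cell increments i.i.d. standard normal, while making a sum of their squares known in advance.

**Step 1: construction.** Let $p_m(x)\propto(1-x^2/m)_+^{(m-3)/2}$ be the density of one coordinate of a uniform point on the sphere of radius $\sqrt m$ in $\mathbb R^m$. Let $p_\infty$ be the standard normal density, and let $f_m$ be the increasing map that carries $p_\infty$ to $p_m$.

For $N/2\le m\le N$, Stirling's formula gives $p_m/p_\infty=1+\tilde O(\delta)$ on $|x|\le3\log n$, and $p_m\le Cp_\infty$ everywhere. So the two tail functions have ratio $1+\tilde O(\delta)$ on $[0,2\log n]$. The normal hazard rate is bounded below on $[0,\infty)$, and hence $f_m(z)-z=\tilde O(\delta)$ for $|z|\le\log n$. The identities
$$f_m'=\frac{p_\infty}{p_m\circ f_m},\qquad\frac{f_m''}{f_m'}=-z+\frac{(m-3)f_mf_m'}{m-f_m^2}$$
give the same bound for $f_m'-1$ and $f_m''$.

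Set $\bar f_m(z)=z+\varphi(z/\log n)(f_m(z)-z)$. This function is odd, and $\bar f_m(z)-z$ and its first two derivatives are uniformly $\tilde O(\delta)$.

In each period draw an $\mathcal F_0$-measurable $\rho_1\sim\chi^2_N$. Let $(B^j_s)_{s\le1}$ be $W$ on cell $j$, rescaled to unit time. With $m_j=N-j+1$, define
$$v_j=\rho_j/m_j-1,\qquad x_j=(1+v_j)^{1/2}f_{m_j}(B_1^j),\qquad\rho_{j+1}=\rho_j-x_j^2.$$
This is sequential sampling of a Gaussian vector given its norm. In joint law, therefore, $x_1,\dots,x_k$ are the first $k$ of $N$ i.i.d. standard normal variables, and
$$v_j=m_j^{-1}\sum_{i=j}^N(x_i^2-1).\tag{C.3}$$
In particular,
$$\mathbb Ev_j^2=2/m_j,\qquad\|v_j\|_q\lesssim\sqrt\delta,\qquad\|v_j-v_{j'}\|_q\lesssim\delta|j-j'|^{1/2}.$$

Let $\bar v_j$ be $v_j$ clipped at $\pm\sqrt\delta\log n$. At relative time $s$ in cell $j$, define
$$\sigma=(1+\bar v_j)^{1/2}\,\mathbb E\big(\bar f_{m_j}'(B^j_1)\mid B^j_s\big).$$
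This is Bass's embedding [3]. The process $\sigma$ is adapted, and $c=1+\bar v_j+\tilde O(\delta)\in[\frac12,2]$.

By Itô's formula, the increment of $X$ from the start of the cell is
$$\sqrt h\,(1+\bar v_j)^{1/2}\,\mathbb E(\bar f_{m_j}(B_1^j)\mid B_s^j).$$
Outside an event of probability smaller than every power of $1/n$, all cell increments therefore equal $\sqrt h\,x_j$.

**Step 2: property 1.** Put $y=(t-s)/h$ and $z=((t-s)/\ell)\wedge1$.

Within a cell, BDG gives $\|\sigma_t-\sigma_s\|_q=\tilde O(\delta\sqrt y)$. For different cells of one period, the bound is $O(\delta\sqrt y)+\tilde O(\delta)$, and this case has probability at most $y\wedge1$. Hence, for $q=2,3$,
$$\mathbb E\big[|\sigma_t-\sigma_s|^q;\text{ same period}\big]\lesssim\delta^q(y\wedge k)^{q/2}+\tilde O(\delta^q)(y\wedge1)\lesssim(\delta^2k)^{q/2}z^e.\tag{C.4}$$
The last step holds for every fixed $e\le1$ with $e<q/2$, because $k$ grows like a power of $n$.

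Different periods occur with probability at most $z$, and contribute $O(\delta^{q/2}z)$. Take $e=(qH)\wedge1$ and use $\delta k\le1$. Then (2.1) holds with constant $O((\delta\ell^{-2H})^{q/2})$.

For (2.2), approximate $c_t$ by $c_s$ if no period boundary lies in $(s,t]$. Otherwise use $1+v_1$ from the period containing $t$, which has mean square error $O(\delta^2k)$. This approximant is $\mathcal F_s$-measurable. With $q=2$ and $e=2\beta$ in (C.4), condition (2.2) holds with constant $O(\delta^2k\ell^{-2\beta})$.

Finally,
$$\delta\ell^{-2H}\lesssim M^4n^{H(1-6a)-1/4},\qquad\delta^2k\ell^{-2\beta}\lesssim M^4n^{\beta(1-6a)+4a-1/2}.$$
So property 1 follows from (C.2).

**Step 3: property 2.** Condition on $\tau$. By the Itô isometry, the mean of $\int c$ over a cell is $h\,\mathbb Ex_j^2=h$, up to an error smaller than every power of $1/n$. Also $\mathbb E(c_t-1)^2=2/m_j+o(\delta)$ and $\mathbb E|c_t-1|^3=o(\delta)$. Incomplete periods contribute $O(\ell)=o(\delta)$. Thus
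$$|\mathbb E(S(g)_1\mid\tau)-g(1)|\ge(1-o(1))\,|g''(1)|\,\delta.$$
The periods are independent, so the conditional variance is $O(\ell\delta)=o(\delta^2)$. This proves property 2.

**Step 4: reduction to Gaussian bridges.** Define $\tilde X$ by giving it, from the start of cell $j$, the increment
$$\sqrt h\,\big\{sx_j+(1+\bar v_j)^{1/2}(B_s^j-sB_1^j)\big\}.$$
By Step 1, $\sup|X-\tilde X|=\tilde O(\delta\sqrt h)$ with probability tending to one. Once the Gaussian noise is added, the two data laws differ in total variation by at most
$$\tilde O(\delta\sqrt{nh})+o(1)=\tilde O(Mn^{-a/2})+o(1)\to0.$$
It suffices to prove property 3 for $\tilde X$.

The bridges $B_s^j-sB_1^j$ are independent of all the $x_i$ and $v_i$. Replacing every $\bar v_j$ by zero therefore turns $\tilde X$ into a standard Brownian motion, which is the null model.

**Step 5: the likelihood of one period.** Let $C_j$ be the null covariance of the bridge at the observation times of cell $j$. Then $|C_j|\lesssim\omega:=nh^2=n^{-2a}$.

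Multiply the deviations of the $Y_i$ from the chord on cell $j$ by $(I+C_j)^{-1/2}$, and call the result $z_j$. Under the null, $(x_1,\dots,x_N,z_1,\dots,z_k)$ is standard normal. Under the alternative, $x$ has the same law, and given $x$ the $z_j$ are independent with
$$z_j\sim N(0,I+\bar v_jD_j),\qquad D_j=C_j(I+C_j)^{-1},\qquad|D_j|\lesssim\omega.$$

Let $\mathcal L$ be the likelihood ratio of $(x,z)$, and put $\chi_j=\frac12(z_j^{\mathsf T}D_jz_j-\operatorname{tr}D_j)$. Then
$$\mathbb E_0\chi_j^2=\tfrac12|D_j|^2,\qquad\mathbb E_0(\mathcal L\chi_j\mid x)=\tfrac12\bar v_j|D_j|^2.$$
Using (C.1), we obtain
$$\mathbb E_0\Big[\Big(\mathcal L-1-\sum_j\bar v_j\chi_j\Big)^2\,\Big|\,x\Big]=\prod_j\det(I-\bar v_j^2D_j^2)^{-1/2}-1-\frac12\sum_j\bar v_j^2|D_j|^2=\tilde O\big((k\delta\omega^2)^2\big).$$
Replacing $\bar v_j$ by $v_j$ in the linear term costs less than every power of $1/n$ in $L^2$.

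The data $\mathcal O$ of the period consist of the vector $\mathbf Y$ of observations minus the initial price, and the total increment of the price. They are the same linear function of $(x,z)$ under both laws. So their $\chi^2$ divergence is
$$\|\mathbb E_0(\mathcal L-1\mid\mathcal O)\|_2^2\le2\Big\|\mathbb E_0\Big(\sum_jv_j\chi_j\,\Big|\,\mathcal O\Big)\Big\|_2^2+\tilde O\big((k\delta\omega^2)^2\big).\tag{C.5}$$

**Step 6: the noise hides the linear term.** By (C.3), $\sum_jv_j\chi_j$ lies in the fourth Wiener chaos. Its kernel is $\frac12\sum_jE_j\otimes D_j$, where $E_j$ is $m_j^{-1}$ times the projection onto the coordinates $x_j,\dots,x_N$.

Let $P$ be the orthogonal projection onto the linear span of $\mathcal O$. Conditioning on $\mathcal O$ acts on fourth-chaos kernels as $P^{\otimes4}$, and a fourth-chaos variable has variance at most $24$ times the squared norm of its kernel [17, Chapter 4]. Drop $P$ from the last two factors and use that the $D_j$ act on disjoint coordinates. This gives
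$$\Big\|\mathbb E_0\Big(\sum_jv_j\chi_j\,\Big|\,\mathcal O\Big)\Big\|_2^2\lesssim\sum_j|PE_jP|^2|D_j|^2\lesssim k\omega^2\delta^2\sum_{i=1}^N\operatorname{Var}_0\mathbb E_0(x_i\mid\mathcal O).\tag{C.6}$$

Under the null, $\mathbf Y$ has covariance $I+C$, where $C$ is a Brownian covariance matrix. By Bessel's inequality, the last sum in (C.6) is at most $1+\operatorname{tr}((I+C)^{-1}C)$. The term $1$ accounts for the revealed increment.

Split the Brownian motion into its linear interpolation at mesh $n^{-1/2}$ and the remaining bridges. This writes $C=C'+C''$ with both parts positive semidefinite, $\operatorname{rank}C'\lesssim\ell\sqrt n$ and $\operatorname{tr}C''\lesssim\ell\sqrt n$. Consequently
$$\operatorname{tr}((I+C)^{-1}C)\le\operatorname{rank}C'+\operatorname{tr}C''\lesssim\ell\sqrt n.$$

Summing (C.5) over the $O(1/\ell)$ periods gives
$$O(k\omega^2\delta^2\sqrt n)+\tilde O(k^2\delta^2\omega^4/\ell)=O(1/M)+\tilde O(n^{-3a}).$$
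The total $\chi^2$ divergence is therefore at most $\exp(O(1/M)+o(1))-1$. This gives property 3 for large $M$ and completes the proof of Theorem 3. ∎
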